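\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vo}{v_{\rm out}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\yo}{y_{\rm out}}
\newcommand{\yin}{y_{\rm in}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Perfect Retroreflectors and Non-Crossing Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachurin, Khanin, Marklof and Plakhov showed that a semi-infinite tube with small periodic barriers sends most incoming particles back with exactly reversed velocity, and close to their point of entry. We give a short elementary proof. After a suitable unfolding, the trajectories with a given direction become disjoint curves in a half-plane, and a trajectory that exits far from its entry point would typically cross one of its own translates. For barriers of height $\eps/2$, the argument bounds the Lebesgue measure of the exceptional initial conditions by $4\sqrt{\eps}$. We also give an elementary proof that almost every particle exits.
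\end{abstract}

\maketitle

\section{Introduction}

A retroreflector is a device that returns each incoming ray of light in the direction from which it came. In mechanical terms, it is a cavity that receives the largest possible momentum from a stream of particles. Bachurin, Khanin, Marklof and Plakhov \cite{BKMP} found a family of billiard domains with flat walls that become perfect retroreflectors in the limit. The purpose of this note is to derive their theorem from the fact that disjoint curves in a half-plane cannot have interlacing endpoints.

For $\eps\in(0,1)$, let $D_\eps$ be the tube $[0,\infty)\times[0,1]$ with the barriers
\[
\{n\}\times[0,\eps/2]\quad\text{and}\quad\{n\}\times[1-\eps/2,1],\qquad n=1,2,\ldots
\]
A particle enters at $(0,\yin)$ with velocity $\vin=(\cos\pi\varphi,\sin\pi\varphi)$ and is reflected elastically by the barriers and by the two horizontal walls. If it comes back to the open end, it leaves there at a height $\yo$ with a velocity $\vo$. Let $\Prob$ be any Borel probability measure on the set $\Omega=[0,1]\times[-1/2,1/2]$ of pairs $(\yin,\varphi)$ that is absolutely continuous with respect to Lebesgue measure. The following are Theorems 1 and 2 of \cite{BKMP}; the second is the main result of that paper.

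\begin{theorem}\label{exits}
Let $\eps\in(0,1)$. For Lebesgue almost every $(\yin,\varphi)\in\Omega$, the particle leaves $D_\eps$ after finitely many reflections.
\end{theorem}

\begin{theorem}\label{main}
For every $\delta>0$,
\[
\Prob\{\vo=-\vin,\ |\yo-\yin|<\delta\}\to1\quad\text{as }\eps\to0 .
\]
\end{theorem}

We obtain Theorem \ref{main} from Theorem \ref{exits} and the following estimate, which holds uniformly over all irrational slopes.

\begin{theorem}\label{rate}
Let $\eps,\delta\in(0,1)$ and let $\tan\pi\varphi$ be irrational. The set of $\yin\in[0,1]$ for which the particle leaves $D_\eps$ with $\vo\neq-\vin$ or with $|\yo-\yin|\geq\delta$ has Lebesgue measure at most $2\delta+2\eps/\delta$.
\end{theorem}

In \cite{BKMP}, Theorem \ref{exits} is deduced from the weak mixing of exchanges of three intervals, through Boshernitzan's property P \cite{B}. Theorem \ref{main} is deduced from a limit law for the number of collisions with the barriers. This requires an equidistribution theorem on the space of affine lattices, and then a second weak mixing theorem to show that the limit law has total mass one. Plakhov \cite{P} builds bounded retroreflectors from the tube and refers to \cite{BKMP} for this part of the argument. We know of no other proof of Theorem \ref{main}. Recurrence in a strip with periodic barriers can also be approached through $\Z$-covers of translation surfaces, see \cite[Section 2]{FU}.

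The proof below does not count collisions, so the limit laws of \cite{BKMP} are neither used nor reproved. It relies on four classical facts: Dirichlet's approximation theorem, the equidistribution of $n\alpha$ modulo one, the Lebesgue density theorem and the Jordan curve theorem.

Several ingredients have antecedents. Up to a shear, our unfolding is half of an array of the flat Eaton lenses of Fr\k{a}czek and Schmoll \cite{FS}, who proved by Teichm\"uller dynamics that the rays in almost every such array are confined to bands. Comparing a planar curve with its translates is an old device in the study of flows on the torus, and arguments of this kind appear in the work of Zorich \cite{Z} and Dynnikov \cite{D} on plane sections of periodic surfaces. Orbits that retrace themselves by symmetry, which we use for Theorem \ref{exits}, are a familiar source of periodic billiard trajectories \cite{VGS}. Symmetric orbits are used to prove recurrence of wind-tree models in \cite{HLT}.

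\section{Reduction to a Slit Half-Plane and Almost Sure Exits}

We begin with an unfolding of the tube in which only two velocities occur.

Put $\alpha=\tan\pi\varphi$, assume throughout that $\alpha$ is irrational, and rescale time so that the horizontal speed is one. We write $\|\cdot\|$ for the distance to the nearest integer and $\lambda$ for Lebesgue measure on $\R/\Z$. Subsets of $\R$ of period one are also regarded as subsets of $\R/\Z$.

In the half-plane $\{(x,Y):x\geq0\}$ place the \emph{slits}
\[
\{n\}\times[m-\eps/2,\,m+\eps/2],\qquad n=1,2,\ldots,\quad m\in\Z .
\]
The \emph{ray} of $y\in\R$ starts at $(0,y)$ with velocity $(1,\alpha)$ and moves freely between the slits. When it meets a slit at $(n,m+u)$, it \emph{turns}: it jumps to $(n,m-u)$ and its velocity changes sign. It stops if it returns to the line $x=0$.

If the velocity at time $t$ is $\sigma\cdot(1,\alpha)$, where $\sigma=\pm1$, then
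\begin{equation}\label{position}
(x(t),Y(t))\equiv\sigma\cdot(t,\,y+t\alpha)\pmod{\Z^2}.
\end{equation}
Indeed, this relation is preserved by free motion, and at a turn both sides change sign modulo $\Z^2$. We only consider $y$ outside the countable set
\[
S=\{0,\eps/2,-\eps/2\}+\Z+\alpha\Z .
\]
By \eqref{position}, the ray then never meets a point of $\Z^2$ or an endpoint of a slit, and, as long as it has not returned,
\begin{equation}\label{turn}
\text{it turns at time } t>0\iff t\in\Z\ \text{ and }\ \|y+t\alpha\|<\eps/2 .
\end{equation}
Let $E$ be the set of $y\in\R\setminus S$ whose ray returns, and let $(0,F(y))$ be the point of return. The position at each integer time is a Borel function of $(y,\alpha)$. Hence $E$ and $F$ are Borel, jointly in $y$ and $\alpha$. Clearly $E+1=E$ and $F(y+1)=F(y)+1$.

\begin{lemma}\label{fold}
Let $y\in(0,1)\setminus S$. The particle with $\yin=y$ leaves the tube if and only if $y\in E$. If in addition $F(y)\in(0,1)$, then $\yo=F(y)$ and $\vo=-\vin$.
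\end{lemma}

\begin{proof}
The function $\rho(Y)=\dist(Y,2\Z)$ is the identity on $[0,1]$ and is symmetric about every integer. The map $(x,Y)\mapsto(x,\rho(Y))$ folds the half-plane onto the tube, and the preimage of the barriers is the union of the slits. The folded ray is continuous, because $\rho(m+u)=\rho(m-u)$, and its velocity is $(\sigma,\sigma\alpha\rho'(Y))$.

When $Y$ passes through an integer during free motion, only $\rho'(Y)$ changes sign. This is the reflection in a horizontal wall. At a turn both $\sigma$ and $\rho'(Y)$ change sign. This is the reflection in a barrier. So the folded ray is the billiard trajectory. At the return $\sigma=-1$, and if $F(y)\in(0,1)$, then $\rho(F(y))=F(y)$ and $\rho'(F(y))=1$.
\end{proof}

\begin{lemma}\label{invol}
The map $F$ is an involution of $E$, and the induced involution of $E/\Z$ preserves $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{position}, the return time $t$ is an integer and $F(y)\equiv-y-t\alpha\pmod 1$. In particular $F(y)\notin S$. The ray of $y$ run backwards is the ray of $F(y)$, so $F(y)\in E$ and $F(F(y))=y$. The induced bijection of $E/\Z$ is an isometry on each of the countably many Borel sets where $t$ is constant. Therefore it preserves $\lambda$.
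\end{proof}

We turn to Theorem \ref{exits}. The point is that a ray which hits a slit very near its centre repeats its horizontal motion in reverse. The next lemma provides the margin needed for this. Its conclusion is an elementary relative of property P.

\begin{lemma}\label{dioph}
Let $\eps\in(0,1)$. For almost every $\alpha$ there is $c>0$ such that, for infinitely many $N$,
\begin{equation}\label{gap}
\dist\bigl(j\alpha,\ \{0,\eps/2,-\eps/2\}+\Z\bigr)\geq 2c/N\qquad(1\leq j\leq N).
\end{equation}
\end{lemma}

\begin{proof}
Each map $\alpha\mapsto j\alpha$ preserves $\lambda$. So for given $c$ and $N$, condition \eqref{gap} fails on a set of measure at most $N\cdot3\cdot4c/N=12c$. By Fatou's lemma, the set of $\alpha$ for which it fails for all large $N$ also has measure at most $12c$. An exceptional $\alpha$ lies in this set for every $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exits}]
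Fix an irrational $\alpha$ and a constant $c$ as in Lemma \ref{dioph}. Let $N>2c/\eps$ satisfy \eqref{gap}, and put
\[
U_N=\{y:\ \|y+n\alpha\|<c/N\ \text{ for some }1\leq n\leq N\}.
\]

We claim that $U_N\setminus S\subset E$. Suppose that the ray of some $y\in U_N\setminus S$ never returns, and write $y+n\alpha\equiv u\pmod1$ with $1\leq n\leq N$ and $|u|<c/N$. Since $|u|<\eps/2$, the ray turns at time $n$. For $1\leq j<n$, the distance from $j\alpha$ to $\pm\eps/2+\Z$ exceeds $|u|$. Hence, for either sign,
\[
\|y+(n\pm j)\alpha\|=\|j\alpha\pm u\|<\eps/2\iff\|j\alpha\|<\eps/2 .
\]
By \eqref{turn}, the set of turning times in $(0,2n)$ is symmetric about $n$, and it contains $n$. It follows that $x(n+s)=x(n-s)$ for $0\leq s\leq n$. Thus $x(2n)=0$, a contradiction.

By \eqref{gap}, the set $U_N$ consists of $N$ disjoint arcs of length $2c/N$. Their centres $-n\alpha$ are equidistributed. So for every arc $J$ we have $\lambda(U_N\cap J)\to2c\lambda(J)$ as $N\to\infty$ through the values satisfying \eqref{gap}. The claim now gives
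\[
\lambda(E\cap J)\geq2c\,\lambda(J)\qquad\text{for every arc }J .
\]
The complement of $E$ therefore has no density point, and by the Lebesgue density theorem it is null. This holds for almost every $\alpha$, hence for almost every $\varphi$. Lemma \ref{fold} and Fubini's theorem complete the proof.
\end{proof}

\section{Displacement of the exit point}

This section contains the proof of Theorem \ref{rate}. Here $\alpha$ is an arbitrary irrational number.

\subsection{Formulation of the main estimate}

For $k\geq1$ let
\[
B_k=\{y\in\R:\ \|y-j\alpha\|\leq\eps/2\ \text{ for some }0\leq j\leq k-1\}.
\]
Modulo one this is a union of $k$ arcs of length $\eps$, so $\lambda(B_k)\leq k\eps$.

\begin{proposition}\label{key}
If $y\in E$ and neither $y$ nor $F(y)$ lies in $B_k$, then
\[
|F(y)-y|\leq\|k\alpha\| .
\]
\end{proposition}

\subsection{The reduction of Theorem \ref{rate} to Proposition \ref{key}}

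By Dirichlet's theorem there is an integer $k$ with $1\leq k\leq\lfloor1/\delta\rfloor$ and
\[
\|k\alpha\|\leq\frac1{\lfloor1/\delta\rfloor+1}<\delta .
\]
Remove from $E\cap(0,1)$ the points $y$ such that
\[
y\notin[\delta,1-\delta],\qquad\text{or}\quad y\in B_k,\qquad\text{or}\quad F(y)\in B_k .
\]
By Lemma \ref{invol}, the removed set has measure at most $2\delta+2k\eps\leq2\delta+2\eps/\delta$. For every remaining $y$, Proposition \ref{key} gives $|F(y)-y|<\delta$, and so $F(y)\in(0,1)$. By Lemma \ref{fold}, the particle with $\yin=y$ leaves with $\vo=-\vin$ and $|\yo-\yin|<\delta$. \qed

\subsection{The proof of Proposition \ref{key}}

We need two lemmas. The first says that rays do not cross, and the second produces a translate of a given ray.

\begin{lemma}\label{cross}
There are no $y,y'\in E$ with $y<y'<F(y)<F(y')$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
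\draw[very thick] (0,-1)--(0,1);
\draw[->] (-2,0.8)--(0,0.8);
\draw[->] (0,-0.8)--(-2,-0.8);
\draw[->] (-2,-0.35)--(0,-0.35);
\draw[->] (0,0.35)--(-2,0.35);
\draw[->] (2,0.6)--(0,0.6);
\draw[->] (0,-0.6)--(2,-0.6);
\begin{scope}[xshift=5.5cm]
\draw[dashed] (-1,-1) rectangle (1,1);
\draw[very thick] (0,-1)--(0,1);
\draw[->] (-2,0.8)--(-1,0.8) arc (90:-90:0.8)--(-2,-0.8);
\draw[->] (-2,-0.35)--(-1,-0.35) arc (-90:90:0.35)--(-2,0.35);
\draw[->] (2,0.6)--(1,0.6) arc (90:270:0.6)--(2,-0.6);
\end{scope}
\end{tikzpicture}
\caption{Three turns at a slit, and the half-circles that replace them}
\label{fig}
\end{figure}

\begin{proof}
Apply the shear $(x,Y)\mapsto(x,Y-\alpha x)$. It fixes the line $x=0$ pointwise and makes the free motion horizontal, while the slits remain vertical segments of length $\eps$. Enclose each slit in the closed axis-parallel square of side $\eps$ with the same centre. Since $\eps<1$, these squares are pairwise disjoint and lie in $\{x>0\}$.

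Take coordinates centred at one of the squares. A ray that enters the square does so at a point $(\pm\eps/2,u)$ with $0<|u|<\eps/2$. It turns at the slit and leaves through the same side at $(\pm\eps/2,-u)$. Replace this part of the ray by the half-circle inside the square with centre $(\pm\eps/2,0)$ and radius $|u|$, as in Figure \ref{fig}. Distinct half-circles are disjoint: those on the same side are concentric, and those on opposite sides are separated by the slit.

The ray of each $y\in E$ has now become a continuous curve in the half-plane from $(0,y)$ to $(0,F(y))$. Suppose that the curves of $y$ and $y'$ have a common point. If it lies outside the squares, they share a horizontal segment. If it lies in a square, they share a half-circle. In both cases the original rays share a segment of free motion. The motion is deterministic and reversible, so these rays coincide up to direction, and $\{y,F(y)\}=\{y',F(y')\}$.

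If $y<y'<F(y)<F(y')$, we therefore have two disjoint curves in a closed half-plane whose endpoints interlace on the boundary line. This is impossible, by the Jordan curve theorem.
\end{proof}

\begin{lemma}\label{shift}
If $y\in E$ and neither $y$ nor $F(y)$ lies in $B_k$, then $y-k\alpha\in E$ and $F(y-k\alpha)=F(y)-k\alpha$.
\end{lemma}

\begin{proof}
We work in the original, unsheared coordinates. Note that $y-k\alpha\notin S$. Since $y\notin B_k$, none of the points $(k-j,\,y-j\alpha)$ with $0\leq j\leq k-1$ lies on a slit. So the ray of $y-k\alpha$ runs straight to $(k,y)$ and passes into $\{x>k\}$.

The slits in $\{x>k\}$ form the translate by $(k,0)$ of the whole system of slits. The ray therefore follows the translate of the ray of $y$, until it reaches $(k,F(y))$ with velocity $-(1,\alpha)$. Since $F(y)\notin B_k$, none of the points $(k-j,\,F(y)-j\alpha)$ with $0\leq j\leq k-1$ lies on a slit. So the ray runs straight on to $(0,F(y)-k\alpha)$.
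\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
As $F$ is an involution, we may exchange $y$ and $F(y)$ and assume that $y\leq F(y)$. Choose $\theta\equiv-k\alpha\pmod1$ with $|\theta|=\|k\alpha\|$. Then $\theta\neq0$, because $\alpha$ is irrational. By Lemma \ref{shift} and periodicity, $y'=y+\theta$ lies in $E$ and $F(y')=F(y)+\theta$. If $F(y)-y>|\theta|$, then, according to the sign of $\theta$,
\[
y<y'<F(y)<F(y')\qquad\text{or}\qquad y'<y<F(y')<F(y).
\]
Both possibilities contradict Lemma \ref{cross}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G_\eps\subset\Omega$ be the set of initial conditions for which the particle leaves $D_\eps$ with $\vo=-\vin$ and $|\yo-\yin|<\sqrt\eps$. Apply Theorem \ref{rate} with $\sqrt\eps$ in place of $\delta$ and integrate over $\varphi$. Together with Theorem \ref{exits}, this gives
\[
\operatorname{Leb}(\Omega\setminus G_\eps)\leq4\sqrt\eps .
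\]
The measure $\Prob$ is finite and absolutely continuous, so $\Prob(G_\eps)\to1$ as $\eps\to0$. For $\eps\leq\delta^2$, the event in Theorem \ref{main} contains $G_\eps$, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BKMP} Bachurin, P., Khanin, K., Marklof, J., Plakhov, A., {\it Perfect retroreflectors and billiard dynamics,} J. Mod. Dyn. {\bf 5} (2011), pp. 33--48; theorem numbers refer to arXiv:0911.1984.

\bibitem{B} Boshernitzan, M., {\it A condition for minimal interval exchange maps to be uniquely ergodic,} Duke Math. J. {\bf 52} (1985), pp. 723--752.

\bibitem{D} Dynnikov, I.A., {\it The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron,} Russian Math. Surveys {\bf 54} (1999), no. 1, pp. 21--59.

\bibitem{FS} Fr\k{a}czek, K., Schmoll, M., {\it Directional localization of light rays in a periodic array of retro-reflector lenses,} Nonlinearity {\bf 27} (2014); arXiv:1405.2423.

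\bibitem{FU} Fr\k{a}czek, K., Ulcigrai, C., {\it Ergodic directions for billiards in a strip with periodically located obstacles,} Comm. Math. Phys. {\bf 327} (2014); arXiv:1208.5212.

\bibitem{HLT} Hubert, P., Leli\`evre, S., Troubetzkoy, S., {\it The Ehrenfest wind-tree model: periodic directions, recurrence, diffusion,} J. Reine Angew. Math. {\bf 656} (2011); arXiv:0912.2891.

\bibitem{P} Plakhov, A., {\it Mathematical retroreflectors,} Discrete Contin. Dyn. Syst. {\bf 30} (2011); arXiv:1005.3466.

\bibitem{VGS} Vorobets, Ya.B., Gal'perin, G.A., Stepin, A.M., {\it Periodic billiard trajectories in polygons: generating mechanisms,} Russian Math. Surveys {\bf 47} (1992), no. 3, pp. 5--80.

\bibitem{Z} Zorich, A.V., {\it A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field,} Russian Math. Surveys {\bf 39} (1984), no. 5, pp. 287--288.

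\end{thebibliography}

\end{document}
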